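# Pure Nash equilibria in concurrent deterministic games: a shorter proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Brenguier, Markey and Ummels characterised the pure Nash equilibria of concurrent games by means of a two-player game, the suspect game, and derived the complexity of equilibrium problems for many preference relations. We give a short, self-contained proof of their characterisation and of their three complexity tables. The proof works with one local property of the steps of a play. All the upper bounds then come from finding a path whose steps have this property, and the lower bounds from a few small gadgets.

## 1. Introduction

In a concurrent game on a graph, several players choose actions simultaneously, and their joint choice determines the next state. A Nash equilibrium is a choice of strategies from which no player gains by deviating alone. The usual way to build one is to agree on a play and to punish whoever leaves it. When the players see states but not actions, they may not know whom to punish.

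The *suspect game* of [BBMU15] addresses this by tracking the players who could have caused what has been observed. The main result of that paper has two parts. The first is an equivalence between equilibria and winning strategies in the suspect game (Theorem 4.5 there). The second is the complexity classification built on it. We prove both.

### Our contributions

Section 4 proves the equivalence for arbitrary state spaces and preferences. Punishment after a first deviation remains the underlying idea. However, a single definition, *deterrence*, serves for both games, so no strategies have to be translated. It also gives a third equivalent condition: a play is an equilibrium outcome exactly when each of its steps is *secure*.

The larger simplification is in the classification, stated in Tables 1–3. Security is a property of steps, so we only ever manipulate paths.

- Lasso-shaped outcomes are obtained by shortening a path, with no modification of strategies.
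- One greatest fixed point replaces the recursive decomposition used for Büchi objectives.
- One lemma on zero-sum games gives all the PSPACE upper bounds. Game simulations and the alternating algorithm of [BBMU15] are not needed.
- Hardness for parity objectives uses one choice and one concurrent move in front of two gadgets, in place of an inductive family of modules.

No result of [BBMU15] is assumed. The results on zero-sum games that we use are listed in Section 3.1.

**Table 1. Single objectives.**

| Objective | (Constrained) existence |
|---|---|
| Büchi | P-complete |
| Reachability, safety, co-Büchi | NP-complete |
| Parity, Rabin | $\mathsf P^{\mathsf{NP}}_\parallel$-complete |
| Streett | $\mathsf P^{\mathsf{NP}}_\parallel$-hard, in PSPACE |
| Muller, circuit | PSPACE-complete |
| Deterministic Büchi or Rabin automata | PSPACE-hard, in EXPTIME |

**Table 2. Ordered Büchi objectives.**

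| Preorder | Value | Existence | Constrained existence |
|---|---|---|---|
| Disjunction, maximise, subset | P-c. | P-c. | P-c. |
| Conjunction, lexicographic | P-c. | P-hard, in NP | NP-c. |
| Counting, monotonic circuit | coNP-c. | NP-c. | NP-c. |
| Circuit | PSPACE-c. | PSPACE-c. | PSPACE-c. |

**Table 3. Ordered reachability objectives.**

| Preorder | Value | (Constrained) existence |
|---|---|---|
| Disjunction, maximise | P-c. | NP-c. |
| Subset | PSPACE-c. | NP-c. |
| Conjunction, counting, lexicographic, (monotonic) circuit | PSPACE-c. | PSPACE-c. |

We omit the value problem for single objectives, which is classical. We also do not revisit two side results of [BBMU15], on Presburger objectives and on succinct transition tables.

### Example

Players $A$ and $B$ each pick a bit. Equal bits lead to a sink where both lose. Different bits lead to a state where an indifferent player $C$ must let one of them win. Player $C$ could punish either one, but she does not see who deviated, so no equilibrium ends in the sink. Punishments must therefore work against *sets* of players.

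### Related work

The suspect game, its size bound and the results proved here are due to [BBMU15]. So is Lemma 3.2, and our reductions for counting, conjunction, automata and ordered reachability are adapted from that paper. The construction was later extended to robust equilibria [Bre16] and public signals [Bou18], and applied to social welfare [Bha25]. We know of no other proof of the whole classification.

Describing equilibrium outcomes as paths of secure transitions is standard when deviators can be punished individually [UW11, GNPW20]. Here we apply it to sets of suspects. The game $\mathcal M(\varphi)$ of Section 5.2 is a variant of a reduction of Ummels [Umm08], who also gave a polynomial algorithm for turn-based Büchi games. Excluding outcomes by attaching a game without equilibria appears in [UW11]. The game $\mathcal N(\psi)$ of Section 5.3 comes from [CHP07] through [BBMU15], and the counting argument there is in the style of Wagner [Wag87].

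## 2. Definitions

### 2.1 Concurrent games and Nash equilibria

A *concurrent game* $\mathcal G$ consists of:

- a set $\mathrm{St}$ of states and a finite set $\mathrm{Agt}$ of players;
- a non-empty set $\mathrm{Mov}(s,A)$ of actions for each state $s$ and player $A$;
- a successor $\mathrm{Tab}(s,m)$ for each state $s$ and each *legal move* $m\in\prod_A\mathrm{Mov}(s,A)$;
- a preorder $\precsim_A$ on $\mathrm{St}^\omega$ for each player $A$.

A *play* is an infinite path of the game. For $\rho=\rho_0\rho_1\cdots\in\mathrm{St}^\omega$, put $\rho_{\le i}=\rho_0\cdots\rho_i$. The sets $\mathrm{Occ}(\rho)$ and $\mathrm{Inf}(\rho)$ contain the states occurring in $\rho$ at least once and infinitely often, respectively.

A *history* is any non-empty finite word over $\mathrm{St}$. Allowing words that are not paths does not affect any outcome. A *strategy* for $A$ maps each history $h$ to an action in $\mathrm{Mov}(\mathrm{last}(h),A)$. A *profile*, with one strategy per player, is thus a map $\sigma$ from histories to legal moves. It has a unique *outcome* $\pi$ from each state $s$. It is a *Nash equilibrium* from $s$ if $\rho\precsim_A\pi$ whenever $\rho$ is the outcome obtained by changing the strategy of a single player $A$.

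### 2.2 Preference relations

A player with a *single objective* has payoff $1$ (she wins) or $0$ (she loses), and prefers $1$. She wins $\rho$ under the following conditions.

- *Reachability* or *safety* with target $T$: $\mathrm{Occ}(\rho)$ meets $T$, or avoids $T$, respectively.
- *Büchi* or *co-Büchi* with target $T$: the same with $\mathrm{Inf}(\rho)$.
- *Parity*: the least priority of a state of $\mathrm{Inf}(\rho)$ is even.
- *Rabin*: for some pair $(I,F)$ of a given list, $\mathrm{Inf}(\rho)$ meets $I$ and avoids $F$. *Streett* objectives are the complements of Rabin objectives.
- *Muller*: the states are coloured, and the set of colours of $\mathrm{Inf}(\rho)$ belongs to a given list.
- *Circuit*: a given Boolean circuit accepts $\mathrm{Inf}(\rho)$.
- *Automaton*: a given deterministic Büchi or Rabin automaton accepts $\rho$.

An *ordered* Büchi (or reachability) objective consists of targets $T_1,\dots,T_k$ and a preorder on $\{0,1\}^k$. The payoff is the vector recording which targets are visited infinitely often (or at least once). For payoffs $u$ and $w$, the relation $u\precsim w$ is one of the following.

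- *Conjunction*: $\min_i u_i\le\min_i w_i$.
- *Disjunction*: $\max_i u_i\le\max_i w_i$.
- *Counting*: $\sum_i u_i\le\sum_i w_i$.
- *Subset*: $u\le w$ componentwise.
- *Maximise*: $\mathrm{top}(u)\le\mathrm{top}(w)$, where $\mathrm{top}$ is the last index carrying a $1$, or $0$ if there is none.
- *Lexicographic*: $u=w$, or $u_i<w_i$ at the first index where they differ.
- *Circuit*: a given circuit accepts $(u,w)$. A *monotonic circuit* is built with $\wedge$ and $\vee$ from the inputs $\neg u_i$ and $w_i$.

Apart from general circuits, these preorders are *monotonic*: $u\le w$ implies $u\precsim w$. Each class contains the single objectives, by taking $k=1$.

### 2.3 Decision problems

The input is a finite game, with its transition table written out, and an initial state.

- *Value*: does a given player have a strategy all of whose outcomes give her a payoff $w$ with $u\precsim w$, for a given $u$?
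- *Existence*: is there a Nash equilibrium?
- *Constrained existence*: is there one whose payoffs respect given lower and upper bounds?

Bounds are optional, so existence is a special case of constrained existence. In [BBMU15], thresholds are specified by sets of visited states. Payoffs can be computed from these in polynomial time. Conversely, an extra unreachable sink realises any payoff of an ordered objective.

The class $\mathsf P^{\mathsf{NP}}_\parallel$ is polynomial time with one round of parallel queries to an NP oracle. Two rounds give the same class [BH91].

## 3. Preliminary results

### 3.1 Zero-sum games

We use the following facts about turn-based games between Eve and Adam on a finite graph with vertex set $V$.

- **(Z0)** Games with $\omega$-regular conditions are determined [BL69].
- **(Z1)** Reachability games, and games whose condition is a conjunction of Büchi conditions, are solvable in polynomial time [GTW02].
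- **(Z2)** A player who can win a Rabin condition can do so with a memoryless strategy. With $k$ pairs, deciding whether she wins is in NP and takes time $(k|V|)^{O(k)}$ [EJ88, Zie98].
- **(Z3)** Games whose condition is a circuit on $\mathrm{Inf}$ are solvable in PSPACE. They are PSPACE-hard already for Muller conditions [HD05, Hun07].

**Lemma 3.1.** *Let Eve's winning condition be given by a circuit $C(\mathrm{Occ},\mathrm{Inf})$.*

1. *Deciding whether she wins is in PSPACE.*
2. *Suppose that the condition depends only on $\mathrm{Inf}$, and that a play is winning whenever its $\mathrm{Inf}$ is contained in that of a winning play. Then deciding whether she wins is in NP.*

*Proof.* (1) For $x\in O\subseteq V$, call $(O,x)$ winning if Eve wins from $x$ when $O$ is the set of vertices visited so far. To decide this, turn each $y\notin O$ into a sink, winning exactly when $(O\cup\{y\},y)$ is winning. Judge the plays that stay in $O$ by $C(O,\cdot)$, and solve the resulting game by (Z3). The recursion has depth at most $|V|$ and uses polynomial space at each level.

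(2) The condition says that $\mathrm{Inf}\subseteq K$ for some $K$ that is the $\mathrm{Inf}$ of a winning play. This is a Rabin condition, with pairs $(V,V\setminus K)$, so memoryless strategies suffice by (Z2). Guess one and delete the edges of Eve that it does not use. Consider the reachable strongly connected components that contain a cycle. Each is the $\mathrm{Inf}$ of an outcome, and the $\mathrm{Inf}$ of each outcome lies in one of them. So it suffices to evaluate $C$ on these components. ∎

### 3.2 Two uses of matching pennies

Let $\mathcal G$ be a turn-based game with players $A$ and $Z$, and let $u$ be a payoff for $A$. Define $\mathcal G^u$ by adding a sink $r$ and an initial state, which lies in no target. There $A$ and $Z$ each pick a bit. Equal bits lead to $r$, and different bits lead into $\mathcal G$. Player $Z$ wins exactly the play ending in $r$, and $A$ gets $u$ on that play. For ordered objectives, this means putting $r$ in $T_i$ when $u_i=1$. For Muller objectives we only use $u=0$, and give $r$ a fresh colour.

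**Lemma 3.2.** *$\mathcal G^u$ has an equilibrium if, and only if, $A$ cannot force a payoff $w\not\precsim u$ in $\mathcal G$.*

*Proof.* An equilibrium must end in $r$, since otherwise $Z$ wins by changing her bit. A profile ending in $r$ is an equilibrium exactly when the strategy of $Z$ in $\mathcal G$ holds $A$ to payoffs $w\precsim u$. Conclude by (Z0). ∎

The *trap* is a state $\bot$ at which two fresh players $U_0,U_1$ each pick a bit. They have no choice anywhere else. The sum $b$ of the bits modulo $2$ leads to a sink $\bot_b$, where $U_b$ wins and $U_{1-b}$ loses. Every class of single objectives can express this.

**Lemma 3.3.** *No equilibrium outcome visits $\bot$. The players $U_0,U_1$ cannot alter an outcome that avoids $\bot$.*

*Proof.* If $\bot$ is visited, one of the two loses, and would win by changing her bit. If it is not, neither has any choice to make. ∎

## 4. The suspect game

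### 4.1 Construction of the suspect game

Fix a game $\mathcal G$, possibly infinite, and a play $\pi$. For a legal move $m$ at $s$ and a state $t$, let
$$\mathrm{Susp}(s,m,t)=\{A\mid \mathrm{Tab}(s,m[A\mapsto a])=t\text{ for some }a\in\mathrm{Mov}(s,A)\},$$
where $m[A\mapsto a]$ is $m$ with the action of $A$ replaced by $a$. This set is $\mathrm{Agt}$ when $t=\mathrm{Tab}(s,m)$.

The *suspect game* $\mathcal H(\mathcal G,\pi)$ is played as follows. At a vertex $(s,P)$ with $P\subseteq\mathrm{Agt}$, Eve picks a legal move $m$ and goes to $(s,P,m)$. Adam then picks any state $t$ and goes to $(t,P\cap\mathrm{Susp}(s,m,t))$. He *obeys* if $t=\mathrm{Tab}(s,m)$. The *trace* of a play is the sequence $\rho$ of states in Eve's vertices. Eve wins if $\rho\precsim_A\pi$ for every *permanent suspect* $A$, that is, every player who stays in the second component forever.

**Definition.** A profile $\sigma$ *deters* $P\subseteq\mathrm{Agt}$ *after* a history $h=h_0\cdots h_j$ if $\rho\precsim_A\pi$ holds for every $A\in P$ and every $\rho\in\mathrm{St}^\omega$ extending $h$ such that
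$$A\in\mathrm{Susp}(\rho_i,\sigma(\rho_{\le i}),\rho_{i+1})\quad\text{for all }i\ge j.\tag{$*$}$$

Condition $(*)$ can be read in both games.

- **In $\mathcal G$**, it says that $A$ can produce $\rho$ after $h$ while the others follow $\sigma$. So a profile with outcome $\pi$ is an equilibrium exactly when it deters $\mathrm{Agt}$ after $\pi_0$.
- **In $\mathcal H$**, once Eve's strategy is fixed, a play from a given vertex is determined by its trace. Her strategies can therefore be taken to be profiles, and $(*)$ says that $A$ is a permanent suspect. So $P$ can be deterred after $h$ exactly when Eve wins from $(\mathrm{last}(h),P)$, traces being read as continuations of $h$.

**Definition.** Let $h$ be a history ending in $s$. The step from $h$ to a state $s'$ is *secure* if there is a legal move $m$ with $\mathrm{Tab}(s,m)=s'$ such that, for every $t\ne s'$, some profile deters $\mathrm{Susp}(s,m,t)$ after $ht$.

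### 4.2 Correctness of the construction

The equivalence of (a) and (b) below is Theorem 4.5 of [BBMU15].

**Theorem 4.1.** *For a play $\pi$ from $s$, the following are equivalent.*

- (a) *$\pi$ is the outcome of a Nash equilibrium from $s$.*
- (b) *$\mathcal H(\mathcal G,\pi)$ has a play from $(s,\mathrm{Agt})$ with trace $\pi$, along which Adam obeys, and after each finite prefix of which Eve has a strategy making all continuations winning.*
- (c) *For every $i$, the step from $\pi_{\le i}$ to $\pi_{i+1}$ is secure.*

*Proof.* (a)⇒(b). The equilibrium deters $\mathrm{Agt}$ after $s$, so it is a winning strategy for Eve. Take its play against an obeying Adam. After any prefix, Eve wins by keeping to this strategy.

(b)⇒(c). As Adam obeys, the play visits vertices $(\pi_i,\mathrm{Agt},m_i)$ with $\mathrm{Tab}(\pi_i,m_i)=\pi_{i+1}$. Eve can win after the prefix ending there, whichever state $t$ Adam picks next. So $\mathrm{Susp}(\pi_i,m_i,t)$ can be deterred after $\pi_{\le i}t$.

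(c)⇒(a). Let the moves $m_i$ and the profiles $\sigma^{i,t}$ witness security. A history from $s$ is either some $\pi_{\le i}$, or extends a unique word $\pi_{\le i}t$ with $t\ne\pi_{i+1}$. Play $m_i$ in the first case and follow $\sigma^{i,t}$ in the second. The outcome is $\pi$. If a player $A$ alone produces $\rho\ne\pi$, then $\rho$ extends one of the words $\pi_{\le i}t$, and $A\in\mathrm{Susp}(\pi_i,m_i,t)$. The profile $\sigma^{i,t}$ deters this set, so $\rho\precsim_A\pi$. ∎

### 4.3 Size of the suspect game

From now on $\mathcal G$ is finite, with $n$ states and $e$ entries in its transition table. Call a set of players *small* if it is contained in some $\mathrm{Susp}(s,m,t)$ with $t\ne\mathrm{Tab}(s,m)$. Security only requires small sets to be deterred. The vertices whose second component is small or equal to $\mathrm{Agt}$ form an arena $\mathcal J$, which is closed under moves.

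**Lemma 4.2.** *A small set has at most $e$ subsets, and $\mathcal J$ has polynomial size.*

*Proof.* If $t\ne\mathrm{Tab}(s,m)$, every member of $\mathrm{Susp}(s,m,t)$ has at least two actions at $s$. Hence $2^{|\mathrm{Susp}(s,m,t)|}\le e$. So there are at most $ne^2$ small sets, and $\mathcal J$ has at most $(n+e)(1+ne^2)$ vertices. ∎

### 4.4 Two generic algorithms

For the preferences of Section 2.2, deterrence and security depend on $\pi$ only through its payoffs $v=(v_A)_A$. They make sense for any $v$, and we speak of *$v$-secure* steps. A word is *improving* for $A$ if her payoff $w$ on it satisfies $w\not\precsim_A v_A$. Adam thus wins when the trace is improving for some permanent suspect.

The *deterrence problem* asks, given $v$, a history $h$ and a small set $P$, whether $P$ can be deterred after $h$. This is a zero-sum game on $\mathcal J$.

**Proposition 4.3.** *For all the preferences of Section 2.2 other than automata, constrained existence is in PSPACE. It is in NP whenever the deterrence problem is.*

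*Proof.* Payoffs depend only on $\mathrm{Occ}$ and $\mathrm{Inf}$. So the $v$-security of a step from $h$ depends on $h$ only through its *summary* $(\mathrm{last}(h),\mathrm{Occ}(h))$.

Let $\pi$ be an equilibrium outcome with payoffs $v$. Its prefixes have at most $n^2$ summaries, because $\mathrm{Occ}$ only grows. Form the graph on these summaries whose edges are the steps of $\pi$. The summaries occurring infinitely often are the pairs $(t,\mathrm{Occ}(\pi))$ with $t\in\mathrm{Inf}(\pi)$, and they induce a strongly connected subgraph. Take a shortest path from the initial summary to this subgraph. Then repeat a closed walk, of length at most $n^2$, through exactly its vertices.

This spells a play $xy^\omega$, with $x$ and $y$ of length at most $n^2$, whose prefixes have the summaries met along the walk. It has the same $\mathrm{Occ}$ and $\mathrm{Inf}$ as $\pi$, and all its steps are $v$-secure. By Theorem 4.1, it is an equilibrium outcome with payoffs $v$.

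The algorithm guesses $x$ and $y$, computes $v$ and checks the bounds. It then checks that the steps of $xyy$ are $v$-secure, since later steps repeat earlier ones up to summaries. Each step needs one guessed move and at most $n$ positive answers to the deterrence problem. This proves the second claim.

For the first claim, the permanent suspects can be read off any vertex of $\mathcal J$ visited infinitely often. So Eve's condition is a polynomial-size circuit in $\mathrm{Occ}$ and $\mathrm{Inf}$. Lemma 3.1(1) and Savitch's theorem conclude the proof. ∎

**Proposition 4.4.** *Consider ordered Büchi objectives with monotonic preorders. Suppose that from $v_A$ one can compute in polynomial time a set $\widehat T_A(v_A)$ such that the words improving for $A$ are those visiting it infinitely often. Then constrained existence is in P.*

*Proof.* Adam's condition is a Büchi condition, whose target consists of the vertices $(s,Q)$ with $s\in\widehat T_A(v_A)$ for some $A\in Q$. It does not depend on the past. So $v$-security is a property of the edges of $\mathcal G$, decidable in polynomial time by (Z0) and (Z1).

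For $K\subseteq\mathrm{St}$, let $v(K)$ be the payoffs obtained by satisfying exactly the targets that meet $K$. Let $E(K)$ be the set of $v(K)$-secure edges. Enlarging $K$ raises the payoffs and leaves fewer improving words, so it enlarges $E(K)$. The upper bounds $b_A$ amount to $\mathrm{Inf}\subseteq K_0$, where $K_0=\mathrm{St}\setminus\bigcup_A\widehat T_A(b_A)$.

For a state $t$, let $f_t(K)$ be the set of states on non-trivial closed walks through $t$ that use only states of $K_0$ and edges of $E(K)$. The map $f_t$ is monotone. Its greatest fixed point $K_t$ is reached from $K_0$ in at most $n$ iterations, and contains every $K$ with $K\subseteq f_t(K)$. The algorithm accepts if, for some $t$:

- $K_t$ is non-empty;
- $v(K_t)$ meets the lower bounds;
- $t$ is reachable from the initial state along $E(K_t)$.

If it accepts, go to $t$ and then tour $K_t$ forever, using edges of $E(K_t)$. This play has payoffs $v(K_t)$, within the bounds, and is an equilibrium outcome by Theorem 4.1.

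Conversely, let $\pi$ be an equilibrium outcome within the bounds, let $K=\mathrm{Inf}(\pi)$ and pick $t\in K$. All edges of $\pi$ lie in $E(K)$, and $K\subseteq K_0$. Hence $K\subseteq f_t(K)$, and so $K\subseteq K_t$. The three conditions follow by monotonicity. ∎

## 5. Single-objective preference relations

**Theorem 5.1.** *The bounds of Table 1 hold.*

A player with $v_A=1$ has no improving word and can be removed from $P$. In the deterrence problem we therefore assume that the members of $P$ have payoff $0$, so that improving means winning. All lower bounds in this section are proved for unconstrained existence.

### 5.1 Büchi objectives

**Algorithm.** Proposition 4.4 applies, with $\widehat T_A(0)$ the target of $A$ and $\widehat T_A(1)=\varnothing$.

**Hardness.** Start at the output of a monotone circuit with given input values. Player $A$ picks an argument of each OR gate, and $Z$ an argument of each AND gate. The inputs are sinks, and the true ones form the target of $A$. Then $A$ can force a win exactly when the circuit evaluates to true, for Büchi and reachability objectives alike. So the value problem is P-hard. By Lemma 3.2 with $u=0$, so is existence.

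### 5.2 Reachability, safety and co-Büchi objectives

**Algorithm.** Add to the vertices $(s,Q)$ of $\mathcal J$ the set $R\subseteq P$ of players whose target $T_A$ has been visited, including during $h$. By Lemma 4.2, the arena remains polynomial. Both $Q$ and $R$ stabilise along every play. So Eve wins exactly when, for each $A\in P$, the following holds at infinitely many of her vertices:

| Reachability | Safety | Co-Büchi |
|---|---|---|
| $A\notin Q$ or $A\notin R$ | $A\notin Q$ or $A\in R$ | $A\notin Q$ or $s\in T_A$ |

Deterrence is in P by (Z1), and Proposition 4.3 gives membership in NP.

**Hardness.** For a CNF formula $\varphi$, the *clause cycle* $\mathcal C(\varphi)$ runs through the clauses cyclically. At each clause, player $Z$ picks one of its literals $\ell$. The play visits a state labelled $\ell$, called an *$\ell$-state*, and proceeds to the next clause. A play is *conflicting* if, for some $\ell$, it visits both $\ell$-states and $\neg\ell$-states infinitely often. A non-conflicting play exists exactly when $\varphi$ is satisfiable, because the literals visited infinitely often meet every clause.

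To obtain $\mathcal M(\varphi)$, add the trap. For each literal $\ell$, add a player $B_\ell$ who may *quit* to $\bot$ at every $\ell$-state. The payoff of $Z$ is constant.

- For safety and co-Büchi objectives, the target of $B_\ell$ is the set of $\neg\ell$-states.
- For reachability objectives, $Z$ first chooses a valuation, by visiting exactly one of two fresh states $[x]$ and $[\neg x]$ for each variable $x$. The target of $B_\ell$ is $\{[\ell],\bot\}$.

**Lemma 5.2.** *$\mathcal M(\varphi)$ has an equilibrium if, and only if, $\varphi$ is satisfiable.*

*Proof.* Given a satisfying valuation, let $Z$ pick only true literals and let nobody quit. Every $B_\ell$ who gets to move wins, so this is an equilibrium.

Conversely, an equilibrium outcome avoids $\bot$ by Lemma 3.3. Suppose that it is conflicting on $\ell$. By exchanging $\ell$ and $\neg\ell$ if necessary, we may assume that an $\ell$-state precedes all $\neg\ell$-states (safety and co-Büchi), or that $[\ell]$ is not visited (reachability). Then $B_\ell$ loses, but would win by quitting at the first $\ell$-state. So the outcome is not conflicting. ∎

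### 5.3 Rabin and parity objectives

A parity objective is the Rabin objective with pairs (priority $2j$, priority below $2j$). Its complement is again a parity objective, so it is also a Streett objective. It thus suffices to prove the upper bound for Rabin objectives and the lower bound for parity objectives.

**Algorithm.** Adam's condition is a Rabin condition on $\mathcal J$. Each pair $(I,F)$ of each $A\in P$ contributes the pair
$$\bigl(\{(s,Q)\mid s\in I,\ A\in Q\},\ \{(s,Q)\mid s\in F\}\bigr).$$
The winner depends only on $\mathrm{last}(h)$ and the small set $P$. By (Z2) and Lemma 4.2, one round of parallel NP queries tabulates all the answers. Given this table, the algorithm of Proposition 4.3 is a single NP query. We have used two rounds, so the problem is in $\mathsf P^{\mathsf{NP}}_\parallel$.

**Hardness.** Fix a $\mathsf P^{\mathsf{NP}}_\parallel$ machine and an input on which it asks $k$ queries. For $0\le i\le k$, the Cook–Levin theorem gives 3-CNF formulas such that:

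- $\varphi_i$ is satisfiable when there is a set of $i$ positive queries such that the machine accepts if exactly these are answered positively;
- $\psi_i$ is satisfiable when more than $i$ queries are positive.

The machine accepts exactly when, for some $i$, $\varphi_i$ is satisfiable and $\psi_i$ is not. Indeed, these two conditions force $i$ to be the number of positive queries.

For a 3-CNF formula $\psi$, the game $\mathcal N(\psi)$ repeats the following round. Player $Z$ picks a clause. Players $X$ and $Y$ each pick a number, and the sum modulo $3$ selects the literal of the clause to be visited. For $X$, the literal $x_j$ has priority $2j$ and $\neg x_j$ has priority $2j-1$. For $Y$, these are exchanged. All other states have a larger, odd priority for both. Consider the least variable visited infinitely often. If both its literals are visited infinitely often, then $X$ and $Y$ both lose. Otherwise one of them wins.

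In the full game, $Z$ first picks $i$. Then $X$, $Y$ and $Z$ each pick a bit. The sum modulo $2$ sends the play either into the co-Büchi version of $\mathcal M(\varphi_i)$ or into $\mathcal N(\psi_i)$. In the former, $Z$ wins and $X$ and $Y$ lose. In the latter, $Z$ loses. At most three players have a choice at any state, so the table has polynomial size.

**Lemma 5.3.** *This game has an equilibrium if, and only if, for some $i$, $\varphi_i$ is satisfiable and $\psi_i$ is not.*

*Proof.* Given such an $i$, enter $\mathcal M(\varphi_i)$ and play its equilibrium. Player $Z$ wins, so it remains to consider a deviation of $X$ or $Y$ into $\mathcal N(\psi_i)$. There $Z$ maintains a valuation, updated to make each visited literal true, and always picks a clause that this valuation falsifies. Each visited literal flips its variable, so $X$ and $Y$ both lose.

Conversely, take an equilibrium in which $Z$ picks $i$. Its outcome enters $\mathcal M(\varphi_i)$, since otherwise $Z$ wins by changing her bit. So $X$ and $Y$ lose, and $\varphi_i$ is satisfiable by Lemma 5.2. Suppose that some valuation satisfies $\psi_i$. Consider the play entering $\mathcal N(\psi_i)$ in which $Z$ follows her strategy and each clause is answered by its first true literal. Each of $X$ and $Y$ can produce this play alone, and one of them wins it. This is a contradiction. ∎

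### 5.4 Streett, Muller and circuit objectives

Membership in PSPACE is Proposition 4.3. Hardness for Streett objectives was shown in Section 5.3. Hardness for Muller objectives follows from (Z3) and Lemma 3.2. Muller objectives are expressed by polynomial-size circuits, which gives the last case.

### 5.5 Objectives given as deterministic automata

**Algorithm.** A Büchi automaton is a Rabin automaton with one pair. Let $k$ be the total number of pairs. On the product of $\mathcal J$ with all the automata, Adam has a Rabin condition with at most $k$ pairs, as in Section 5.3. By (Z2), deterrence is decidable in exponential time. It depends on $h$ only through $\mathrm{last}(h)$ and the states of the automata.

For each $v$ within the bounds, keep only the $v$-secure edges in the product of $\mathcal G$ with the automata, and prune dead ends. By Theorem 4.1, we need an infinite path with payoffs $v$. Try every choice of one Rabin pair for each winner. The requirement is then a Streett condition with $O(k)$ pairs, which is a one-player instance of (Z2). The total time is exponential.

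**Hardness.** It is PSPACE-hard to decide whether languages $L_1,\dots,L_q\subseteq\Sigma^*$, given by deterministic finite automata, have a common word [Koz77]. Let players $A_1,\dots,A_q$ have, in turn, the option of quitting to the trap. An indifferent player then spells any infinite word over $\Sigma\cup\{\#\}$, the letters being states. Player $A_j$ wins if $\bot$ is visited or the spelled word lies in $L_j\#^\omega$. A polynomial-size deterministic Büchi automaton recognises this.

An equilibrium outcome avoids $\bot$, and every $A_j$ wins it, since she could otherwise quit. So it spells a common word followed by $\#^\omega$. Conversely, spelling such a word is an equilibrium. This completes the proof of Theorem 5.1. ∎

## 6. Ordered Büchi objectives

**Theorem 6.1.** *The bounds of Table 2 hold.*

### 6.1 Reformulating the preorders

For the disjunction, maximise and subset preorders, $w\not\precsim u$ holds exactly when $w_i=1$ for some $i\in D(u)$, where $D(u)$ is given below. For these and two more preorders, $u\precsim w$ is a conjunction of at most $k$ positive clauses in $w$.

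| Preorder | $D(u)$ | Clauses expressing $u\precsim w$ |
|---|---|---|
| Disjunction | all indices if $u=\mathbf 0$, else none | $\bigvee_i w_i$, unless $u=\mathbf 0$ |
| Maximise | $\{i\mid i>\mathrm{top}(u)\}$ | $\bigvee_{i\ge\mathrm{top}(u)}w_i$, unless $u=\mathbf 0$ |
| Subset | $\{i\mid u_i=0\}$ | $w_i$, for each $i$ with $u_i=1$ |
| Conjunction | | every $w_i$ if $u=\mathbf 1$, else none |
| Lexicographic | | $w_i\vee\bigvee_{j<i,\,u_j=0}w_j$, for each $i$ with $u_i=1$ |

For the last row, let $j$ be the first index where $u$ and $w$ differ. If $u_j=0$, then $w_j$ satisfies all later clauses, and the earlier ones hold because $u$ and $w$ agree before $j$. If $u_j=1$, the clause for $j$ fails. The other rows restate the definitions.

### 6.2 Upper bounds

**Equilibria.** Proposition 4.3 gives PSPACE in general. For the disjunction, maximise and subset preorders, Proposition 4.4 applies with $\widehat T_A(u)=\bigcup_{i\in D(u)}T_i$.

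Now take any monotonic preorders. If two plays of $\mathcal J$ satisfy $\mathrm{Inf}(\eta')\subseteq\mathrm{Inf}(\eta)$, they have the same permanent suspects, and no payoff is better on $\eta'$ than on $\eta$. So Eve wins $\eta'$ if she wins $\eta$. Lemma 3.1(2) puts deterrence in NP, and Proposition 4.3 does the same for constrained existence.

**Value.** This is the turn-based game in which Eve picks an action of the given player and Adam picks a successor compatible with it. Lemma 3.1(1) gives PSPACE. For monotonic preorders, Lemma 3.1(2) applies to Adam, which gives coNP. For the five preorders of Section 6.1, each clause is a Büchi condition on a union of targets, so (Z1) gives P.

### 6.3 Hardness

P-hardness is the case $k=1$, treated in Section 5.1.

**Circuits.** A Muller objective with list $\mathcal F$ is an ordered Büchi objective. The targets are the colour classes, and $u\precsim w$ means that $u\in\mathcal F$ implies $w\in\mathcal F$. So (Z3) and Section 5.4 give PSPACE-hardness.

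**Counting.** Let $\varphi$ have $p$ variables, and add the clause $x\vee\neg x$ for each of them. In $\mathcal C(\varphi)$, give a player $A$, who has no choices, one target per literal $\ell$: the set of $\ell$-states. A play satisfies more than $p$ targets exactly when it is conflicting. So $A$ can force more than $p$ targets exactly when $\varphi$ is unsatisfiable, and the value problem is coNP-hard. Lemma 3.2, with $u$ having $p$ ones, shows that existence is NP-hard.

Both bounds pass to monotonic circuits. Indeed, the counting preorder is the threshold function $\sum_i(1-u_i)+\sum_i w_i\ge k$, which has polynomial-size monotone circuits.

**Conjunction and lexicographic.** In $\mathcal C(\varphi)$, let $Z$ be indifferent. For each variable $x$, add a player with no choices and two targets, the $x$-states and the $\neg x$-states. Give her the upper bound $(1,0)$, which excludes only the payoff $(1,1)$. Every play is an equilibrium outcome, and it respects the bounds exactly when it is not conflicting. So constrained existence is NP-hard. ∎

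## 7. Ordered reachability objectives

**Theorem 7.1.** *The bounds of Table 3 hold.*

### 7.1 Upper bounds

Membership in PSPACE is Proposition 4.3 for equilibria and Lemma 3.1(1) for the value problem.

For the disjunction, maximise and subset preorders, the improving words form the reachability objective with target $\bigcup_{i\in D(v_A)}T_i$. Deterrence is then in P by Section 5.2, so constrained existence is in NP. For disjunction and maximise, $u\precsim w$ is at most one clause, so the value problem is a reachability game.

### 7.2 Hardness

P-hardness and NP-hardness are the case $k=1$, treated in Sections 5.1 and 5.2.

Take a quantified Boolean formula in prenex CNF. For each variable $x$ in order, one of two states $x$ and $\neg x$ is visited. The choice belongs to $A$ if $x$ is existential, and to $Z$ otherwise. The play then ends in a sink. Player $A$ has one target per clause, consisting of its literals. She can force the payoff $\mathbf 1$ exactly when the formula is true.

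For the conjunction, counting, lexicographic and subset preorders, $\mathbf 1\precsim w$ holds only for $w=\mathbf 1$. So the value problem is PSPACE-hard. For the first three, $w\not\precsim(1,\dots,1,0)$ holds exactly when $w=\mathbf 1$. So existence is PSPACE-hard by Lemma 3.2. Conjunction is given by a monotonic circuit of linear size, which covers the remaining cases. ∎

## 8. Conclusion

**Summary.** Equilibrium outcomes are the plays made of secure steps, and checking a step involves only a logarithmic number of suspects. These two facts reduce every equilibrium problem above to classical zero-sum games and a path search. The three gaps in Tables 1 and 2 are those of [BBMU15], and we have not tried to close them.

**Discussion of the hypotheses.** The proof of Theorem 4.1 uses only the reflexivity of the preferences. It therefore also covers the variant of equilibrium that forbids only strictly better deviations. Pure strategies and deterministic transitions are needed to define suspects. The explicit transition table is what makes $\mathcal J$ polynomial in Lemma 4.2.
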